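\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate,hyperref}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand\E{\mathbb E}
\newcommand\M{\mathbb M}
\newcommand\R{\mathbb R}
\newcommand\s{\mathbb S}
\newcommand\HH{\mathcal H}
\newcommand\Id{\mathrm{Id}}
\newcommand\Var{\mathrm{Var}}
\newcommand\Vol{\mathrm{Vol}}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Equidistribution of random waves: a short proof]{A short proof of the equidistribution of random waves on small balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

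\begin{document}

\begin{abstract}
We give a short proof of the theorems of Han and Tacy on small scale equidistribution of random waves on a compact manifold. The $L^2$ mass of a random wave on a ball is a quadratic form in the coefficients, and its expectation, variance and tails are controlled by the trace and the norm of that form. The trace is given by the Weyl law on the diagonal, and we bound the norm by one integration by parts. No off-diagonal spectral asymptotics are needed. The argument also removes an error term from the variance, and gives uniform equidistribution within a logarithmic factor of the Planck scale.
\end{abstract}

\maketitle

\section{Introduction}
Random superpositions of waves of nearly equal frequency were proposed by Berry \cite{B} as a model for the eigenfunctions of chaotic systems. One prediction of the model is that the $L^2$ mass of a wave of frequency $\lambda$ is evenly spread at scales much larger than the Planck scale $\lambda^{-1}$. For true eigenfunctions on negatively curved manifolds, Han \cite{Ha1} and Hezari-Rivi\`ere \cite{HR} proved this at logarithmic scales, along subsequences of full density.

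Much smaller scales can be reached after randomisation. Where the eigenvalues have high multiplicity one can randomise inside an eigenspace, as in Burq-Lebeau \cite{BL}, Han \cite{Ha2} and de Courcy-Ireland \cite{CI1}. On a general manifold one uses a spectral window, following Zelditch \cite{Z}. In that setting Han-Tacy \cite{HT} proved equidistribution on a given ball at every scale above the Planck scale, and on all balls at once at larger scales. The purpose of this paper is to give a simpler proof of their three theorems.

Let $(\M,g)$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge2$. Let $\Delta$ be the positive Laplacian, and fix a real orthonormal eigenbasis $\{e_j\}$ with $\Delta e_j=\lambda_j^2e_j$.

\begin{defn}[Random waves]
For $1\le W\le\lambda$, let $\HH_W(\lambda)$ be the span of the $e_j$ with $\lambda_j\in[\lambda-W,\lambda]$, and let $N$ be its dimension. The random wave is
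$$u_{\lambda,a}=\sum_{\lambda_j\in[\lambda-W,\lambda]}a_je_j,$$
where $a\in\s^{N-1}$ is distributed according to the uniform probability measure $\mu$. For a measurable set $\Omega\subset\M$ we write
$$F_\Omega(a)=\int_\Omega|u_{\lambda,a}|^2\,d\Vol\quad\text{and}\quad v(\Omega)=\frac{\Vol(\Omega)}{\Vol(\M)}.$$
\end{defn}

We compare $F_\Omega$ with $v(\Omega)$ on geodesic balls $B(x,r)$. We always take $0<r\le\diam\M$, since on a larger ball both are identically $1$. We also work with windows that contain the expected number of eigenvalues:
\begin{equation}\label{eq:full}
N\ge c_0W\lambda^{n-1}\quad\text{for a fixed }c_0>0.
\end{equation}

\begin{rmk}
Condition \eqref{eq:full} is automatic once $W$ exceeds a constant depending on $\M$. It is also automatic for large $\lambda$ in Theorem \ref{thm:fixed} and Corollary \ref{cor:HT} below (see \S\ref{sec:spec}). For the remaining windows, which have bounded width, it is a tacit assumption in \cite{HT}, where the proof divides by $N$ as a quantity of order $W\lambda^{n-1}$. Some assumption is needed there: on the round sphere of radius $1/2$, a window of width $1$ can be empty. The estimates \eqref{eq:mean} and \eqref{eq:var} below hold for every nonempty window, whether or not \eqref{eq:full} does.
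\end{rmk}

The size of the fluctuations is governed by
$$D=(\lambda r)^{n-1}\max\{1,Wr\}.$$
The first theorem contains \cite[Theorem 1.2]{HT}, where the variance is bounded by $\Vol(B(x,r))^2[o(1)+O(W^{-2})]$ when $\lambda r\to\infty$.

\begin{thm}\label{thm:main}
Let $1\le W\le\lambda$ satisfy \eqref{eq:full}. The following hold uniformly for $x\in\M$.
\begin{enumerate}[(i).]
\item For $r>0$,
$$\E\left(F_{B(x,r)}\right)=\frac{\Vol(B(x,r))}{\Vol(\M)}\left[1+O\left(W^{-1}\right)\right].$$
\item For $r\ge\lambda^{-1}$,
$$\Var\left(F_{B(x,r)}\right)\lesssim\frac{\Vol(B(x,r))^2}{D}\le\frac{\Vol(B(x,r))^2}{(\lambda r)^{n-1}}.$$
\end{enumerate}
In particular, if $W\to\infty$ and $\lambda r\to\infty$, then the expectation is $v(B(x,r))+o(r^n)$ and the variance is $o(r^{2n})$.
\end{thm}

For windows of fixed width, the expectation needs a geometric hypothesis. We call $\M$ \emph{non self-focal} if, for every $x\in\M$, the unit directions at $x$ whose geodesics return to $x$ form a set of measure zero. The next statement is \cite[Theorem 1.3]{HT}.

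\begin{thm}[Windows of fixed width]\label{thm:fixed}
Let $\M$ be non self-focal and let $W\ge1$ be fixed. The following hold as $\lambda\to\infty$, uniformly for $x\in\M$.
\begin{enumerate}[(i).]
\item $\E(F_{B(x,r)})=v(B(x,r))+o(r^n)$.
\item If $\lambda r\to\infty$, then $\Var(F_{B(x,r)})=o(r^{2n})$.
\end{enumerate}
\end{thm}

We now turn to equidistribution on all balls of a given radius simultaneously.

\begin{defn}
For $m>0$, the exceptional set is
$$S_r(m)=\left\{a\in\s^{N-1}:\left|F_{B(x,r)}(a)-v(B(x,r))\right|\ge mr^n\text{ for some }x\in\M\right\}.$$
\end{defn}

Let $\eta(\lambda)$ be the normalised remainder in the pointwise Weyl law, defined in \eqref{eq:eta}. It is bounded on every manifold, and tends to $0$ on non self-focal ones.

\begin{thm}[Uniform equidistribution]\label{thm:unif}
There are $c,\alpha,K>0$, depending only on $\M$ and $c_0$, with the following property. If $\lambda\ge2$, \eqref{eq:full} holds,
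$$K\eta(\lambda)W^{-1}\le m\le1\quad\text{and}\quad m^2D\ge\alpha\log\lambda,$$
then $\mu(S_r(m))\le\exp(-cm^2D)$.
\end{thm}

Thus, if $W\to\infty$ or $\M$ is non self-focal, uniform equidistribution holds with probability tending to $1$ as soon as $\lambda r/(\log\lambda)^{1/(n-1)}\to\infty$. The three cases of \cite[Theorem 1.5]{HT}, which concern scales above $\lambda^{-1/2}$, follow.

\begin{cor}\label{cor:HT}
There are $c,\alpha,K>0$, depending only on $\M$, with the following property. Let $m=m(\lambda)\to0$ be positive, and suppose that we are in one of these cases.
\begin{enumerate}[(i).]
\item $W\to\infty$, $m\ge KW^{-1}$, and $D_*=(r/r_1)^{2n}$ with $r_1=W^{-\frac1{2n}}\lambda^{-\frac{n-1}{2n}}$.
\item $W\to\infty$, $m\ge KW^{-1}$, and $D_*=(r/r_2)^{2(n-1)}$ with $r_2=W^{\frac1{2(n-1)}}\lambda^{-\frac12}$.
\item $\M$ is non self-focal, $W\ge1$ is fixed, $m\ge K\eta(\lambda)$, and $D_*=\lambda^{n-1}r^{2(n-1)}$.
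\end{enumerate}
If $\lambda$ is large and $m^2D_*\ge\alpha\log\lambda$, then $\mu(S_r(m))\le\exp(-cm^2D_*)$.
\end{cor}

\begin{rmk}
Solving $m^2D_*\ge\alpha\log\lambda$ for $r$ gives the lower bounds on the radius in \cite{HT}, after renaming $\alpha$. The further conditions imposed there, $r\ge W^{-1}$ in (i) and $r\le W^{-1}$ in (ii), are not needed. A fixed width $0<W<1$ in (iii) reduces to width $1$ on replacing $g$ by $W^2g$; the constants then depend on $W$ as well.
\end{rmk}

The proof in \cite{HT} expands the variance in fourth moments. It estimates the result using the off-diagonal Weyl laws of H\"ormander \cite{Ho} and Canzani-Hanin \cite{CH}, stationary phase, and a small ball estimate of Sogge \cite{So}. The uniform result is then obtained from L\'evy's concentration of measure and an $L^\infty$ bound.

The closest later work is that of de Courcy-Ireland \cite{CI2}, on Gaussian coefficients. As in \cite{CI1}, he writes the mass as a quadratic form with matrix $A$ and applies a Chernoff bound, and we adopt this point of view. He estimates $\tr A^2$ from the off-diagonal Weyl law and the decay of Bessel functions. This gives uniform equidistribution when $W\lesssim\lambda^{1/2}$, $W/\log\lambda\to\infty$ and $\lambda r/(\log\lambda)^{\max\{1,2/(n-1)\}}\to\infty$. The rate $D$ appears in Muirhead-Wigman \cite{MW} for a different statistic, the volume of excursion sets of Gaussian random waves.

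Our simplification is to use $\tr A^2\le\|A\|\tr A$ and to bound $\|A\|$ directly by the divergence theorem. The spectral kernel then never has to be examined off the diagonal, and one lemma on quadratic forms gives both the variance and the tails. The only spectral result we quote is the Weyl law on the diagonal. Some form of it is unavoidable, since letting $r\to0$ in Theorem \ref{thm:main}(i) recovers that law for the window.

We write $a\lesssim b$ or $a=O(b)$ for a bound whose constant depends only on $\M$ and, where \eqref{eq:full} is used, on $c_0$. The letters $c$ and $C$ denote positive constants of this kind, and $\approx$ denotes a two-sided bound.

\section{Preliminaries}
In \S\ref{sec:spec} we recall the Weyl law and prove the small ball estimate. These will give the trace and the norm of the quadratic form. In \S\ref{sec:prob} we show that the two numbers control its distribution.

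We use two standard volume bounds. For $0<\delta\le r\le\diam\M$,
\begin{equation}\label{eq:vol}
\Vol(B(x,r))\approx r^n\quad\text{and}\quad\Vol\big(B(x,r+\delta)\setminus B(x,r-\delta)\big)\lesssim\delta r^{n-1}.
\end{equation}
The second holds because the shell lies in the image of the corresponding Euclidean shell under $\exp_x$, whose Jacobian is bounded on vectors of length at most $2\diam\M$.

\subsection{Spectral estimates}\label{sec:spec}
Let $c_n$ be $(2\pi)^{-n}$ times the volume of the unit ball in $\R^n$.

\begin{thm}[Pointwise Weyl law]\label{thm:Weyl}
Write $\sum_{\lambda_j\le t}e_j(x)^2=c_nt^n+R(t,x)$. Then $\sup_x|R(t,x)|=O(t^{n-1})$ as $t\to\infty$. If $\M$ is non self-focal, then $\sup_x|R(t,x)|=o(t^{n-1})$.
\end{thm}

The first statement is in H\"ormander \cite{Ho}. The second goes back to Safarov \cite{Sa}; the uniformity in $x$ follows from Sogge-Zelditch \cite[Theorem 1.2]{SZ} and compactness. For $\lambda\ge1$, set
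\begin{equation}\label{eq:eta}
\eta=\eta(\lambda)=\lambda^{1-n}\sup_{0\le t\le\lambda}\,\sup_{x\in\M}|R(t,x)|.
\end{equation}
Then $\eta=O(1)$ in general, and $\eta=o(1)$ in the non self-focal case.

The function $E(x)=\sum_{\lambda_j\in[\lambda-W,\lambda]}e_j(x)^2$ differs from the constant $c_n(\lambda^n-(\lambda-W)^n)$ by at most $2\eta\lambda^{n-1}$. Hence so does its mean value $N/\Vol(\M)$. Since $\lambda^n-(\lambda-W)^n\ge W\lambda^{n-1}$, we obtain
\begin{equation}\label{eq:diag}
\left|E(x)-\frac N{\Vol(\M)}\right|\le4\eta\lambda^{n-1}\quad\text{and}\quad\frac N{\Vol(\M)}\ge(c_nW-2\eta)\lambda^{n-1}.
\end{equation}
In particular, \eqref{eq:full} holds with $c_0=c_n\Vol(\M)/2$ whenever $W\ge4\eta/c_n$. This covers all $W$ above a constant depending on $\M$. On a non self-focal manifold it covers all $W\ge1$ once $\lambda$ is large.

The next estimate is due to Sogge \cite{So} for $W=1$, and was extended to all $W$ in \cite{HT}. Sogge's proof uses the wave parametrix and oscillatory integrals. Christianson-Toth \cite{CT} gave a proof for eigenfunctions by microlocal factorisation, and mention a Rellich-type argument for convex planar domains. We use Morawetz's multiplier method \cite{Mo}, in the spirit of Perthame-Vega \cite{PV} for the Helmholtz equation. The weight $\rho/(r+\rho)$ is borrowed from local energy estimates for the wave equation \cite{St,MS}.

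\begin{lemma}\label{lem:ball}
Let $u\in\HH_W(\lambda)$ be real with $\|u\|_{L^2(\M)}=1$. For all $x\in\M$ and all $r\ge\lambda^{-1}$,
$$\int_{B(x,r)}u^2\,d\Vol\lesssim Wr.$$
\end{lemma}

\begin{proof}
Replacing $r$ by $nr$, we may assume that $r\ge n/\lambda$. Put
$$f=(\Delta-\lambda^2)u,\qquad L=\lambda^2u^2-|\nabla u|^2,\qquad H=\lambda^2u^2+|\nabla u|^2.$$
Expanding $u$ in eigenfunctions gives $\|\nabla u\|_{L^2}\le\lambda$ and $\|f\|_{L^2}\le2W\lambda$. Let $X$ be a Lipschitz vector field and $\psi$ a Lipschitz function. The product rule and $\dv\nabla u=-\lambda^2u-f$ give, almost everywhere,
\begin{align*}
\dv\big((Xu)\nabla u+\tfrac12LX\big)&=\langle\nabla_{\nabla u}X,\nabla u\rangle+\tfrac12L\dv X-fXu,\\
\dv(\psi u\nabla u)&=u\langle\nabla\psi,\nabla u\rangle-\psi L-f\psi u.
\end{align*}
Adding these and integrating over $\M$, we get
\begin{equation}\label{eq:Rellich}
\int_\M\Big[\langle\nabla_{\nabla u}X,\nabla u\rangle+\big(\tfrac12\dv X-\psi\big)L+u\langle\nabla\psi,\nabla u\rangle\Big]=\int_\M f\,(Xu+\psi u).
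\end{equation}

Let $\rho=d(x,\cdot)$. Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[0,\frac13\Inj\M]$ and $0$ on $[\frac12\Inj\M,\infty)$, where $\Inj\M$ is the injectivity radius. We choose
$$w=\frac1{r+\rho},\qquad X=\chi(\rho)\,w\,\rho\nabla\rho,\qquad\psi=\frac{n-1}2\,w.$$
Then $|X|\le\rho w\le1$ and $0\le\psi\le\lambda/2$. Almost everywhere we have $|\nabla\rho|=1$ and $\nabla w=-w^2\nabla\rho$. In normal coordinates $y$ centred at $x$, the field $\rho\nabla\rho$ is $\sum y^i\partial_i$, so its covariant derivative is $\Id+O(\rho)$. Therefore
$$\nabla X=w\,\Id-\rho w^2\,\nabla\rho\otimes\nabla\rho+O(1)$$
where $\chi(\rho)=1$. The same formula holds on the rest of $\M$, because there $w\lesssim1$ and every term is bounded. Using $w-\rho w^2=rw^2$, we deduce that
$$\langle\nabla_{\nabla u}X,\nabla u\rangle\ge(rw^2-C)|\nabla u|^2\quad\text{and}\quad\tfrac12\dv X-\psi=\tfrac12rw^2+O(1).$$
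Moreover, since $2\lambda|u||\nabla u|\le H$ and $r\ge n/\lambda$,
$$|u\langle\nabla\psi,\nabla u\rangle|\le\frac{n-1}{4\lambda}w^2H\le\tfrac14rw^2H.$$
As $|\nabla u|^2+\frac12L=\frac12H$ and $|L|\le H$, the integrand on the left of \eqref{eq:Rellich} is at least $(\frac14rw^2-C)H$. Hence
$$\frac r4\int_\M w^2H\le C\int_\M H+\|f\|_{L^2}\|Xu+\psi u\|_{L^2}\le2C\lambda^2+3W\lambda^2\lesssim W\lambda^2.$$
On $B(x,r)$ we have $w^2H\ge\lambda^2u^2/(4r^2)$, and the lemma follows.
\end{proof}

\subsection{Probabilistic estimates}\label{sec:prob}
The following is the standard Chernoff bound for Gaussian quadratic forms (see Laurent-Massart \cite{LM}), carried over to the sphere by the usual application of Jensen's inequality.

\begin{lemma}\label{lem:quad}
Let $A$ be a real symmetric $N\times N$ matrix with $0\le A\le\kappa\,\Id$, where $\kappa>0$. Let $F(a)=\langle Aa,a\rangle$ on $\s^{N-1}$. Then
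$$\E(F)=\frac{\tr A}N\quad\text{and}\quad\Var(F)\le\frac{2\kappa\,\E(F)}N.$$
If $\E(F)\le b$ and $0<t\le b$, then
$$\mu\big(|F-\E(F)|\ge t\big)\le2\exp\left(-\frac{Nt^2}{8\kappa b}\right).$$
\end{lemma}

\begin{proof}
After a rotation, $F=\sum\sigma_ja_j^2$ with $0\le\sigma_j\le\kappa$. By symmetry $\E(a_j^2)=1/N$, which gives the expectation. It follows that $\sum\sigma_j^2\le\kappa N\E(F)$.

Realise $a$ as $\gamma/|\gamma|$, where $\gamma$ is a standard Gaussian vector in $\R^N$. Since $|\gamma|$ is independent of $a$ and $\E|\gamma|^2=N$, we have $\E(\gamma_j^2\mid a)=Na_j^2$. Thus
$$N(F-\E(F))=\E(Z\mid a),\quad\text{where }Z=\sum\sigma_j(\gamma_j^2-1).$$
Jensen's inequality gives $N^2\Var(F)\le\E(Z^2)=2\sum\sigma_j^2$, which is the variance bound. For $|s|\le1/(4\kappa)$ it also gives
$$\E\left(e^{sN(F-\E(F))}\right)\le\E\left(e^{sZ}\right)=\prod_j\frac{e^{-s\sigma_j}}{\sqrt{1-2s\sigma_j}}\le\prod_je^{2s^2\sigma_j^2}\le e^{2s^2\kappa Nb}.$$
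Here we used $-\tau-\frac12\log(1-2\tau)\le2\tau^2$ for $|\tau|\le\frac14$. The tail bound is Markov's inequality with $s=\pm t/(4\kappa b)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:fixed}}
We have $F_\Omega(a)=\langle A_\Omega a,a\rangle$, where $A_\Omega$ is the matrix with entries $\int_\Omega e_ie_j\,d\Vol$. Its trace is $\int_\Omega E\,d\Vol$. By Lemma \ref{lem:quad} and \eqref{eq:diag},
\begin{equation}\label{eq:mean}
\E(F_\Omega)=v(\Omega)\left[1+O\left(\frac{\eta\lambda^{n-1}}N\right)\right].
\end{equation}
Now let $r\ge\lambda^{-1}$ and $\Omega\subset B(x,2r)$. Lemma \ref{lem:ball} and the trivial bound $0\le F_\Omega\le1$ show that
\begin{equation}\label{eq:norm}
0\le A_\Omega\le\kappa\,\Id,\quad\text{with }\kappa=C\min\{1,Wr\}.
\end{equation}
Lemma \ref{lem:quad} therefore gives
\begin{equation}\label{eq:var}
\Var(F_\Omega)\lesssim\frac{\min\{1,Wr\}}N\,\E(F_\Omega).
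\end{equation}
So far we have only used $N\ge1$. Under \eqref{eq:full}, the error in \eqref{eq:mean} is $O(\eta W^{-1})$, and
\begin{equation}\label{eq:D}
\frac{Nr^n}\kappa\gtrsim\frac{W\lambda^{n-1}r^n}{\min\{1,Wr\}}=D.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Omega=B(x,r)$. Part (i) is \eqref{eq:mean}, since $\eta=O(1)$. In particular $\E(F_\Omega)\lesssim r^n$. Then \eqref{eq:var} and \eqref{eq:D} give $\Var(F_\Omega)\lesssim r^{2n}/D$, which is (ii) by \eqref{eq:vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Now $\eta=o(1)$, so \eqref{eq:full} holds for large $\lambda$. Part (i) follows from \eqref{eq:mean}, and part (ii) from Theorem \ref{thm:main}(ii).
\end{proof}

\section{Uniform equidistribution}
As in \cite{Ha2,HT}, we reduce to finitely many centres. We trap each ball between two concentric balls about a nearby centre and use that $F_\Omega$ increases with $\Omega$. This makes pointwise bounds on the wave unnecessary.

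\begin{proof}[Proof of Theorem \ref{thm:unif}]
We take $\alpha\ge2$, so that $D\ge m^2D\ge1$. Since $W\le\lambda$, this forces
\begin{equation}\label{eq:poly}
r\ge\lambda^{-1}\quad\text{and}\quad m^{-2}\le D\lesssim\lambda^n.
\end{equation}
Put $t=mr^n/3$ and $\delta=\theta mr$, where $0<\theta<1$ is a small constant. Let $x_1,\dots,x_P$ be a maximal $\delta$-separated subset of $\M$. The balls $B(x_p,\delta/2)$ are disjoint, so $P\lesssim\delta^{-n}$. By \eqref{eq:poly} and $\lambda\ge2$, it follows that $4P\le\lambda^{C}$.

Write $B_p^\pm=B(x_p,r\pm\delta)$. By \eqref{eq:vol} with $\theta$ small, and by \eqref{eq:mean} with $K$ large,
$$v(B_p^+)-v(B_p^-)\le t\quad\text{and}\quad\left|\E\big(F_{B_p^\pm}\big)-v(B_p^\pm)\right|\le t.$$
Suppose that $a\in\s^{N-1}$ satisfies the $2P$ inequalities
\begin{equation}\label{eq:good}
\left|F_{B_p^\pm}(a)-\E\big(F_{B_p^\pm}\big)\right|<t.
\end{equation}
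Every $x\in\M$ is within $\delta$ of some $x_p$, and then $B_p^-\subset B(x,r)\subset B_p^+$. Hence
$$F_{B(x,r)}(a)\le F_{B_p^+}(a)<v(B_p^+)+2t\le v(B(x,r))+3t.$$
Using $B_p^-$ in the same way gives $F_{B(x,r)}(a)>v(B(x,r))-3t$. So $a\notin S_r(m)$.

We apply Lemma \ref{lem:quad} with $\kappa$ from \eqref{eq:norm} and $b=Cr^n$. By \eqref{eq:D}, each inequality in \eqref{eq:good} fails with probability at most $2\exp(-2cm^2D)$, for some $c>0$. Therefore
$$\mu(S_r(m))\le4P\exp(-2cm^2D)\le\lambda^C\exp(-2cm^2D)\le\exp(-cm^2D),$$
provided that $\alpha\ge C/c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HT}]
In each case, for large $\lambda$, we have $m\le1$ and \eqref{eq:full} holds with $c_0=c_n\Vol(\M)/2$. Since $\eta$ is bounded and $W\ge1$, enlarging $K$ gives the lower bound on $m$ required in Theorem \ref{thm:unif}. Finally, $r\le\diam\M$ implies
$$D\ge W\lambda^{n-1}r^n\gtrsim W\lambda^{n-1}r^{2n}\quad\text{and}\quad D\ge(\lambda r)^{n-1}\gtrsim\lambda^{n-1}r^{2(n-1)}\ge W^{-1}\lambda^{n-1}r^{2(n-1)}.$$
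Thus $D\gtrsim D_*$ in all three cases, and Theorem \ref{thm:unif} applies after adjusting $c$ and $\alpha$.
\end{proof}

\begin{rmk}
Corollary \ref{cor:HT} does not require Lemma \ref{lem:ball}. With the trivial choice $\kappa=1$, the proof of Theorem \ref{thm:unif} goes through with $W\lambda^{n-1}r^n$ in place of $D$. This quantity is already $\gtrsim D_*$ in all three cases, because $n\le2(n-1)$.
\end{rmk}

\end{document}
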